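\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\drm}{\,\mathrm{d}}
\DeclareMathOperator{\Deg}{Deg}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arsinh}{arsinh}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\IM}{Im}

\begin{document}
\title{Sobolev inequalities and sharp Gaussian upper bounds on graphs without degree corrections}
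\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
On weighted graphs with an intrinsic metric of finite jump size $S$, we prove that large-scale Sobolev inequalities are equivalent to volume doubling together with pointwise Gaussian upper bounds. The dimension $n$ is the same on both sides, and no constant depends on the vertex degree or the vertex measure. The polynomial factor in front of the Gaussian has exponent $(n-1)/2$, which is optimal. For the upper bound, one ball of radius $R>\lfloor n/4\rfloor S$ about each of the two vertices suffices, and this threshold is exact. If the heat kernel is controlled for large times only, then the dimension cannot be recovered, and we determine the asymptotically optimal loss.
\\
\textbf{Keywords}: graph, heat kernel, Sobolev inequality, Faber--Krahn inequality, intrinsic metric
\\
\textbf{2020 MSC}: 39A12, 35K08, 60J74
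\end{abstract}

\tableofcontents

\section{Introduction and main results}

The link between heat kernel decay and Sobolev inequalities originates in \cite{Var85,CKS87}. On complete manifolds, scale-invariant Sobolev or Faber--Krahn inequalities hold exactly when the volume is doubling and the heat kernel has a Gaussian upper bound \cite{Gri94,SC02}. On graphs, the correct replacement of the Gaussian was found by Davies and Pang \cite{Dav93,Pan93}, and the normalizing measure is treated in \cite{Del99,BC16}. For unbounded Laplacians, intrinsic metrics give off-diagonal estimates \cite{Fol11,Che17,BHY17}; see \cite{Ros25} for a survey.

Building on \cite{KR22}, Keller and Rose \cite{KR24} gave a characterization for graphs of unbounded geometry, and Rose \cite{Ros24} gave its Faber--Krahn counterpart. In both papers the doubling constant and the heat kernel bound contain powers of the vertex degree, and the converse implication returns a larger, variable dimension. Recently, Rose \cite{Ros26} removed the degree from the upper bound by replacing the heat kernel with a space-time average of semigroup norms.
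\\

We show that averaging is not needed. The degree can be removed from the doubling property and from the pointwise bound, and the bound then holds for all $t>0$. This yields an equivalence in which the dimension does not change. We also lower the exponent of the polynomial factor in \cite{KR24} from $n/2$ to $(n-1)/2$, the value obtained on manifolds by Sikora \cite{Sik96}. Three families of examples show that the admissible radii, the exponent, and the use of small times are all essentially forced.

\subsection{Set-up}

We use the framework of \cite{KLW21,KR24}. Let $X$ be countable, $m\colon X\to(0,\infty)$, and let $b\colon X\times X\to[0,\infty)$ be symmetric with zero diagonal. Pairs $\{z,w\}$ with $b(z,w)>0$ are called edges. Let $\rho$ be an \emph{intrinsic metric}, that is, a pseudo-metric with
\[
\sum_{w\in X}b(z,w)\rho(z,w)^2\le m(z),\qquad z\in X .
\]
Write $\rho_x=\rho(x,\cdot)$, $B_x(r)=\{\rho_x\le r\}$ and $V_x(r)=m(B_x(r))$. Our standing assumption is that \emph{balls are finite} and that the \emph{jump size}
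\[
S=\sup\{\rho(z,w): b(z,w)>0\}
\]
lies in $(0,\infty)$. In particular, the graph is locally finite. We do not require $\rho$ to be a path metric. The local jump size $s_x(R)\le S$ is the same supremum taken over the edges meeting $B_x(R)$.

The symbol $\sum_e$ denotes the sum over edges $e=\{z,w\}$, each counted once. Inside it we abbreviate $b=b(z,w)$, $\ell=\rho(z,w)$, $f_z=f(z)$ and $\nabla f=f_w-f_z$. Since $\rho$ is intrinsic,
\begin{equation}\label{eq:intr}
\sum_e b\,\ell^2\,(F_z+F_w)\le\sum_{z\in X}m(z)F(z),\qquad F\ge0 .
\end{equation}
Norms and inner products refer to $m$, and $\cC(U)$ is the space of functions supported in $U$. We set
\[
\cE(u)=\sum_e b\,|\nabla u|^2,\qquad \Deg_x=\frac1{m(x)}\sum_{w}b(x,w),\qquad \lambda_1(U)=\inf_{0\ne u\in\cC(U)}\frac{\cE(u)}{\|u\|_2^2}
\]
for finite non-empty $U$. Let $\Delta\ge 0$ be the operator of the closure of $\cE$ on finitely supported functions, $\Lambda$ the bottom of its spectrum, and $p_t$ the kernel of $e^{-t\Delta}$ with respect to $m$. For finite $\Omega$, the corresponding Dirichlet objects on $\cC(\Omega)$ are $\Delta_\Omega$, $P^\Omega_t$ and $p_t^\Omega$. We have $p^\Omega_t\uparrow p_t$ as $\Omega\uparrow X$, see \cite{KLW21}. Finally, for $r\ge0$ and $t>0$, let
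\[
\sigma(r,t)=\frac{\sqrt{t^2+r^2S^2}-t}{S^2},\qquad \zeta(r,t)=\frac rS\arsinh\frac{rS}{t}-\sigma(r,t).
\]
Both functions are asymptotic to $r^2/2t$ as $rS/t\to0$. When $x,y,t$ are fixed we write $\sigma=\sigma(\rho(x,y),t)$ and $\zeta=\zeta(\rho(x,y),t)$.

\begin{definition}
Let $n,R>0$, $R_1\ge0$, $\phi,C\ge1$ be constants and $x\in X$.
\begin{itemize}
\item[(S)] For $n>2$, the \emph{Sobolev inequality} $S_\phi(n,R)$ holds in $x$ if
\[
\frac{V_x(R)^{2/n}}{\phi R^2}\|u\|_{\frac{2n}{n-2}}^2\le\cE(u)+\frac1{R^2}\|u\|_2^2,\qquad u\in\cC(B_x(R)).
\]
\item[(FK)] The \emph{Faber--Krahn inequality} $FK_\phi(n,R)$ holds in $x$ if
\[
\Big(\frac{V_x(R)}{m(U)}\Big)^{2/n}\le\phi\,\big(1+R^2\lambda_1(U)\big),\qquad \emptyset\ne U\subset B_x(R).
\]
\item[(V)] \emph{Volume doubling} $VD_C(n,R_1,R)$ holds in $x$ if $V_x(R)\le C(R/r)^nV_x(r)$ for all positive $r\in[R_1,R]$.
\item[(L)] \emph{Local regularity} $L_C(n,R)$ holds in $x$ if $V_x(R)\le C(1+R^2\Deg_x)^{n/2}m(x)$.
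\item[(O)] The \emph{on-diagonal bound} $O_C(n,R)$ holds in $x$ if
\[
p_t(x,x)\le \frac{C}{V_x(R)}\Big(\frac{R^2}{t}\Big)^{n/2},\qquad 0<t\le R^2 .
\]
\item[(G)] The \emph{Gaussian bound} $G_C(n,R_1)$ holds if, for all $x,y\in X$ and $t>0$,
\[
p_t(x,y)\le C\Big(1\vee\frac{R_1^2}{t}\Big)^{n/2}\frac{(1+\sigma)^{\frac{n-1}{2}}}{\sqrt{V_x(\sqrt t\vee R_1)V_y(\sqrt t\vee R_1)}}\;e^{-\zeta}.
\]
\end{itemize}
\end{definition}

Up to a factor $2$ in $\phi$, (S) is the inequality of \cite{KR24}. Condition (FK) is implied by the one in \cite{Ros24,Ros26}. For $n>2$, (S) and (FK) are equivalent, see Lemma~\ref{lem:fi}.

\subsection{Main results}

We begin with the global statement.

\begin{theorem}[Characterization]\label{thm:global}
Let $n,R_1>0$. The following are equivalent.
\begin{enumerate}[(i)]
\item For some $\phi$, $FK_\phi(n,R)$ holds in every vertex for every $R\ge R_1$.
\item For some $C$, $G_C(n,R_1)$ holds, and $VD_C(n,R_1,R)$ holds in every vertex for every $R\ge R_1$.
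\item For some $C$, $O_C(n,R)$ holds in every vertex for every $R\ge R_1$.
\end{enumerate}
If $n>2$, they are also equivalent to:
\begin{enumerate}[(i)]\setcounter{enumi}{3}
\item For some $\phi$, $S_\phi(n,R)$ holds in every vertex for every $R\ge R_1$.
\end{enumerate}
The constants depend only on each other, on $n$, and on an upper bound for $S/R_1$.
\end{theorem}

The next result is the local form. It involves one radius per vertex, so the variable dimensions of \cite{KR24} are covered.

\begin{theorem}[Single balls]\label{thm:local}
\begin{enumerate}[(i)]
\item $FK_\phi(n,R)$ in $x$ implies $VD_C(n,0,R)$ in $x$ with $C=2^{n(n+3)/2}\phi^{n/2}$.
\item Let $x,y\in X$ and $\theta\in(0,1)$. For $z\in\{x,y\}$, assume $FK_\phi(n_z,R_z)$ in $z$ and
\begin{equation}\label{eq:threshold}
\lfloor n_z/4\rfloor\, s_z(R_z)\le\theta R_z .
\end{equation}
Then there is $C=C(n_x,n_y,\phi,\theta)$ such that, for all $t>0$,
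\[
p_t(x,y)\le \frac{C\,e^{-\Lambda t-\zeta}}{\sqrt{1+\sigma}}\prod_{z=x,y}\frac{\big(1+(1+\sigma)R_z^2/t\big)^{n_z/4}}{\sqrt{V_z(R_z)}} .
\]
\item If $O_C(n,2R)$ holds in every vertex of $B_x(R)$, then $FK_\phi(n,R)$ holds in $x$ with $\phi=4(eC)^{2/n}$.
\end{enumerate}
\end{theorem}

\begin{remark}[Comparison with earlier upper bounds]
Take $n_z=n$ and $R_z=R=\sqrt t\wedge R_2$, where $R_2$ is the largest radius at which (S) is available. Then (ii) reads
\[
p_t(x,y)\le C\,\frac{(1+\sigma)^{(n-1)/2}}{\sqrt{V_x(R)V_y(R)}}\,e^{-\Lambda t-\zeta}.
\]
The main theorem of \cite{KR24} has $(1\vee\sigma)^{n/2}$ in the numerator and additional positive powers of $1+R^2\Deg_x$ and $1+R^2\Deg_y$. Such powers also enter its doubling property. It assumes that $R$ is at least $1024$ times a local jump size, measured on edges that cross spheres. Our condition \eqref{eq:threshold} is void for $n<4$. Radii violating \eqref{eq:threshold} are covered by Theorem~\ref{thm:general}.
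\end{remark}

In \cite{KR24}, small times are represented by (L) alone. Since $p_t(x,x)\ge e^{-t\Deg_x}/m(x)$, condition (L) follows from (O) at the single time $t=R^2/(1+R^2\Deg_x)$. The following theorem says how much of (S) can be recovered from this weaker information.

\begin{theorem}[Large times]\label{thm:large}
Let $n>2$, $R\ge R_1>0$ and $x\in X$. Assume that every $y\in B_x(R)$ satisfies $VD_C(n,R_1,2R)$, $L_C(n,R)$, and $p_t(y,y)\le C/V_y(\sqrt t)$ for $R_1^2\le t\le R^2$. Put
\[
a=\frac{R^2}{R_1^2},\qquad E=e+R_1^2\max_{B_x(R)}\Deg,\qquad n'=n\,\frac{\ln(aE)}{\ln\big(a(1+\ln E)\big)} .
\]
Then $S_\phi(n',R)$ and $S_{E\phi}(n,R)$ hold in $x$ with $\phi=\phi(n,C)$.
\end{theorem}

\begin{remark}[The dimension $n'$]
If the maximal degree in $B_x(R)$ grows like $R^k$, then $n'\to n(1+k/2)$. The same limit appears in \cite{KR24,Ros24}, whose converse implications start from the degree-corrected bounds. The term $1+\ln E$ is new. It changes the asymptotics when the degree grows exponentially or faster.
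\end{remark}

\begin{theorem}[Optimality]\label{thm:sharp}
All graphs below carry an intrinsic path metric with positive edge lengths and $S=1$.
\begin{enumerate}[(a)]
\item Let $n\ge4$ and $0<R\le\lfloor n/4\rfloor$. There are $\phi=\phi(n,R)$ and a family of graphs satisfying $S_\phi(n,R)$ in a vertex $x$, along which $V_x(R)p_{R^2}(x,x)$ is unbounded. This quantity stays unbounded after division by $(1+R^2\Deg_x)^\alpha$, for every $\alpha<n/2-2\lceil R\rceil$.
\item Let $n>2$ and $t\ge1$. For every $N\ge2$ there is a graph satisfying $S_\phi(n,R)$ in all vertices for all $R\ge1$, with $\phi=\phi(n)$, and containing vertices $x,y$ with $\rho(x,y)=N$ and
\[
p_t(x,y)\ge c(n,t)\,\frac{(1+\sigma)^{(n-1)/2}}{\sqrt{V_x(\sqrt t)V_y(\sqrt t)}}\,e^{-\zeta}.
\]
\item Let $n\ge3$ be an integer and $R_1=1$. There are graphs with arbitrarily large $E$ which satisfy, with $C=C(n)$, the inequality in $G_C(n,1)$ for all $t\ge1$, as well as $VD_C(n,1,R)$ and $L_C(n,R)$ in all vertices for all $R\ge1$, and on which $S_\phi(N,R)$ in any vertex, with $R\ge1$, forces $N\ge(1-o(1))\,n'$. Here $o(1)\to0$ as $RE\to\infty$ with $\phi$ fixed.
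\end{enumerate}
\end{theorem}

\begin{remark}
By (a), a degree-free bound follows from a single ball if and only if $R>\lfloor n/4\rfloor S$. By (b), the exponent in (G) cannot be lowered. That example lives in the range $\rho\gg t$; we do not construct one in the range $\rho\ll t$, where the continuum model is the sphere \cite{Mol75}. By (c), Theorem~\ref{thm:global} becomes false if (G) for $t<R_1^2$ is replaced by (L).
\end{remark}

\subsection{Strategy of the proofs}

The degree enters \cite{KR24,Ros24} because the volume iteration and the Moser or De Giorgi iteration are stopped once the radii, or their differences, reach the jump size.

In Section~\ref{sec:doubling} we run the classical volume iteration \cite{Car96,SC02}. By symmetry of $b$, the energy of a cut-off function is controlled by the measure of its support, so the iteration never has to stop.

In Section~\ref{sec:weighted} we apply the method of Davies \cite{Dav87}, in the form of Carlen, Kusuoka and Stroock \cite{CKS87}, to the Dirichlet semigroup of the ball, where no cut-off is needed. Passing from Dirichlet kernels to the full kernel is a familiar idea, cf.\ \cite{GHL10}. Here it is done with a single cut-off and a staircase weight that counts the jumps needed to leave the ball. In a short time $\tau$, each jump gains a factor of order $\tau$, while the $\ell^2$-norm of the kernel is of order $\tau^{-n/4}$. This is the origin of \eqref{eq:threshold}.

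Section~\ref{sec:gauss} gains the factor $(1+\sigma)^{-1/2}$. Sikora's argument relies on finite propagation speed of waves, which fails on graphs. We use resolvent bounds on a parabola instead; see \cite{CS08} for a related use of complex analysis. Section~\ref{sec:converse} contains the standard trace argument for the converse. The main theorems are assembled in Section~\ref{sec:proofs}, and the examples are in Section~\ref{sec:examples}.

\section{Faber--Krahn implies volume doubling and local regularity}\label{sec:doubling}

In this section and the next, $x,R,n,\phi$ are fixed and
\[
B=B_x(R),\qquad K=\phi R^2V_x(R)^{-2/n},\qquad W(u)=\cE(u)+R^{-2}\|u\|_2^2 .
\]
Then $FK_\phi(n,R)$ in $x$ is the same as
\begin{equation}\label{eq:FK}
\|u\|_2^2\le K\,m(\supp u)^{2/n}\,W(u),\qquad u\in\cC(B).
\end{equation}
The first lemma is well known \cite{Gri94,BCLS95}. We give the proof because we need the dependence of the constant on $n$.

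\begin{lemma}[Nash and Sobolev]\label{lem:fi}
Inequality \eqref{eq:FK} implies
\begin{equation}\label{eq:Nash}
\|u\|_2^{2+4/n}\le 2^{1+4/n}K\,W(u)\,\|u\|_1^{4/n},\qquad 0\le u\in\cC(B).
\end{equation}
If $n>2$ and $q=2n/(n-2)$, then $S_\phi(n,R)\Rightarrow FK_\phi(n,R)\Rightarrow S_{2^{q+2}\phi}(n,R)$ in $x$.
\end{lemma}

\begin{proof}
Let $0\le u\in\cC(B)$, $u\neq0$. For $c>0$ we have $u^2\le(u-c)_+^2+2cu$ and $m(u>c)\le\|u\|_1/c$. Hence $\|u\|_2^2\le K(\|u\|_1/c)^{2/n}W(u)+2c\|u\|_1$. The choice $c=\|u\|_2^2/(4\|u\|_1)$ gives \eqref{eq:Nash}.

H\"older's inequality shows that (S) implies \eqref{eq:FK}. For the converse we may assume $u\ge0$. Put $u_k=(u-2^k)_+\wedge2^k$ and $a_k=2^{kq}m(u>2^k)$ for $k\in\ZZ$. Then $\sum_kW(u_k)\le W(u)$. Inequality \eqref{eq:FK} for $u_k$ gives
\[
4^km(u>2^{k+1})\le Km(u>2^k)^{2/n}W(u_k).
\]
As $q-2=2q/n$, this means $a_{k+1}\le2^qKa_k^{2/n}W(u_k)$. So the finite sum $\Sigma=\sum_ka_k$ satisfies $\Sigma^{2/q}\le2^qKW(u)$. Finally, $\|u\|_q^q\le2^q\Sigma$.
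\end{proof}

\begin{theorem}[Volume doubling]\label{thm:doubling}
Assume $FK_\phi(n,R)$ in $x$. Then $VD_C(n,0,R)$ holds in $x$ with $C=2^{n(n+3)/2}\phi^{n/2}$. Moreover, $L_{\phi^{n/2}}(n,R)$ holds in $x$, and $\Lambda R^2\le2^{n+2}C$.
\end{theorem}

\begin{proof}
Write $V=V_x$. For $0<r\le R$ let $u=(r-\rho_x)_+$. Every edge with $\nabla u\ne0$ meets $B_x(r)$, and $|\nabla u|\le\ell$. Thus \eqref{eq:intr} with $F=1_{B_x(r)}$ gives $\cE(u)\le V(r)$, however long the edges are. Also $r^2V(r/2)/4\le\|u\|_2^2\le r^2V(r)$. By \eqref{eq:FK},
\[
V(r/2)\le8Kr^{-2}V(r)^{1+2/n}.
\]
In terms of $f(r)=K^{n/2}r^{-n}V(r)$ this is $f(r/2)\le2^{n+3}f(r)^{1+2/n}$. If $f(r)\le2^{-n(n+3)/2}$ for some $r\le R$, then $j\mapsto f(2^{-j}r)$ is non-increasing by induction. This is impossible because $V\ge m(x)>0$. Hence $f>2^{-n(n+3)/2}$ on $(0,R]$, which is the first claim.

As in \cite{KR24}, (L) is \eqref{eq:FK} for $u=1_{\{x\}}$. Taking $r=R$ above gives $\Lambda\le\cE(u)/\|u\|_2^2\le4V(R)/(R^2V(R/2))$, and the last claim follows.
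\end{proof}

\section{Faber--Krahn implies weighted \texorpdfstring{$\ell^2$}{l2}-bounds}\label{sec:weighted}

Given $\omega\colon X\to\RR$ and an edge, write $\delta=\nabla\omega$ and $\gamma=\cosh\delta-1$. We will use
\begin{equation}\label{eq:elem}
\delta^2\le2\gamma,\qquad|\sinh\delta|\le|\delta|+\gamma .
\end{equation}
Call $\omega$ \emph{$h$-admissible on $\Omega$} if $\gamma\le h\ell^2$ on all edges meeting $\Omega$. This property is invariant under $\omega\mapsto-\omega$. Set
\[
H(\lambda)=S^{-2}(\cosh\lambda S-1).
\]
Since $(\cosh\lambda\ell-1)/\ell^2$ increases with $\ell$, an edge with $|\delta|\le\lambda\ell$ has $\gamma\le H(\lambda)\ell^2$. In particular, $\lambda\rho_x$ is $H(\lambda)$-admissible on $X$.

\begin{lemma}[Energy estimates]\label{lem:energy}
Let $\Omega$ be finite, $\omega$ be $h$-admissible on $\Omega$, $f_0\in\cC(\Omega)$ and $f_t=e^{\omega}P_t^\Omega e^{-\omega}f_0$. Then
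\begin{equation}\label{eq:energy}
\|f_t\|_2^2+2\int_0^t\cE(f_\tau)\drm\tau\le e^{2ht}\|f_0\|_2^2 .
\end{equation}
If $f_0\ge0$ and $\alpha\ge2$, then
\begin{equation}\label{eq:lp}
\frac{\mathrm d}{\mathrm dt}\|f_t\|_\alpha^\alpha\le-\cE(f_t^{\alpha/2})+2\alpha^2h\|f_t\|_\alpha^\alpha .
\end{equation}
\end{lemma}

\begin{proof}
We suppress $t$. By Green's formula and \eqref{eq:intr},
\[
-\frac12\frac{\mathrm d}{\mathrm dt}\|f\|_2^2=\cE(f)-2\sum_eb\,\gamma f_zf_w\ge\cE(f)-h\|f\|_2^2 ,
\]
and \eqref{eq:energy} follows by integration. For $f\ge0$, Green's formula gives
\[
-\frac1\alpha\frac{\mathrm d}{\mathrm dt}\|f\|_\alpha^\alpha=\sum_eb\Big[\nabla f\,\nabla(f^{\alpha-1})-\gamma\big(f_zf_w^{\alpha-1}+f_wf_z^{\alpha-1}\big)-\sinh\delta\,\big(f_zf_w^{\alpha-1}-f_wf_z^{\alpha-1}\big)\Big].
\]
Put $g=f^{\alpha/2}$ and $G=g_z^2+g_w^2$. For $\alpha\ge2$ we have the elementary inequalities
\begin{gather*}
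\nabla f\,\nabla(f^{\alpha-1})\ge\frac{4(\alpha-1)}{\alpha^2}(\nabla g)^2\ge\frac2\alpha(\nabla g)^2,\\
f_zf_w^{\alpha-1}+f_wf_z^{\alpha-1}\le G,\qquad |f_zf_w^{\alpha-1}-f_wf_z^{\alpha-1}|\le|g_w^2-g_z^2| .
\end{gather*}
By \eqref{eq:elem},
\[
|\sinh\delta|\,|g_w^2-g_z^2|\le|\delta|\,|\nabla g|\,(g_z+g_w)+\gamma G\le\frac1\alpha(\nabla g)^2+(\alpha+1)\gamma G .
\]
So the bracket is at least $\frac1\alpha(\nabla g)^2-(\alpha+2)\gamma G$. Now use \eqref{eq:intr} and $\alpha+2\le2\alpha$.
\end{proof}

\begin{proposition}[Dirichlet kernel]\label{prop:dirichlet}
Assume $FK_\phi(n,R)$ in $x$. Let $\omega$ be $h$-admissible on $B$, with $h\ge R^{-2}$ and $\omega(x)=0$. Then
\[
\|e^\omega p_t^B(x,\cdot)\|_2\le C(n)\,(K/t)^{n/4}e^{3ht},\qquad t>0 .
\]
\end{proposition}

\begin{proof}
Let $0\le f_0\in\cC(B)$, $f_0\neq0$, and $f_\tau=e^{-\omega}P_\tau^Be^{\omega}f_0$. Put $K_1=2^{1+4/n}K$, $t_1=0$, $t_{j+1}=t_j+4^{-(j+1)}t$, so that $t_j<t$, and let
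\[
M_j=\max_{t_j\le\tau\le t}\|f_\tau\|_{2^j}.
\]
Fix $j\ge1$ and $\alpha=2^{j+1}$. By \eqref{eq:lp} and \eqref{eq:Nash} for $f_\tau^{\alpha/2}$, the function $Y(\tau)=\|f_\tau\|_\alpha^\alpha$ satisfies
\[
Y'\le-K_1^{-1}M_j^{-2\alpha/n}Y^{1+2/n}+3\alpha^2hY\qquad\text{on }[t_j,t].
\]
Let $\tau\in[t_{j+1},t]$ and $\tau_*=\tau-t/\alpha^2\ge t_j$. On $[\tau_*,\tau]$, the function $Z(u)=e^{-3\alpha^2h(u-\tau_*)}Y(u)$ satisfies $(Z^{-2/n})'\ge\frac2nK_1^{-1}M_j^{-2\alpha/n}$. Integrating, we obtain
\[
M_{j+1}\le\Big[e^{3ht}\Big(\frac{nK_1\,4^{j+1}}{2t}\Big)^{n/2}\Big]^{2^{-(j+1)}}M_j .
\]
We have $\sum_{j\ge1}2^{-(j+1)}=\frac12$, and $M_1\le e^{ht}\|f_0\|_2$ by \eqref{eq:energy}. Hence
\[
\langle e^\omega p_t^B(x,\cdot),f_0\rangle=f_t(x)\le\liminf_{j\to\infty}M_j\le C(n)(K/t)^{n/4}e^{3ht}\|f_0\|_2 .\qedhere
\]
\end{proof}

We now remove the boundary condition. The main case of the next theorem is $\nu=n$, in which the degree is absent.

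\begin{theorem}[Full kernel]\label{thm:weighted}
Assume $FK_\phi(n,R)$ in $x$. Let $0<\nu\le n$ and $\theta\in(0,1)$ satisfy $\lfloor\nu/4\rfloor s_x(R)\le\theta R$. If $\lambda\ge0$, $0<t\le R^2$ and $tH(\lambda)\le1$, then
\[
\|e^{\lambda\rho_x}p_t(x,\cdot)\|_2\le C\,A\,\Big(\frac{R^2}t\Big)^{\nu/4},\qquad A=\frac{(1+R^2\Deg_x)^{(n-\nu)/4}}{\sqrt{V_x(R)}},
\]
where $C=C(n,\nu,\phi,\theta)$.
\end{theorem}

\begin{proof}
\emph{Step 1: a staircase weight.} Put $k=\lfloor\nu/4\rfloor+1>\nu/4$ and $\eps=(1-\theta)R/2$. Let $a=\theta R/(k-1)$ if $k\ge2$, and $a=0$ if $k=1$. Define
\[
\psi=\sum_{i=0}^{k-1}1\wedge\frac{(\rho_x-ia)_+}{\eps}.
\]
This is a non-decreasing function of $\rho_x$, with $\psi(x)=0$ and $\psi=k$ on $\{\rho_x\ge R-\eps\}$. On edges meeting $B$ we have
\[
|\nabla\psi|\le1\wedge(k\ell/\eps).
\]
Only the bound $1$ for $k\ge2$ needs comment. The derivative of $\psi$ with respect to $\rho_x$ is at most $\eps^{-1}\sum_{i\in\ZZ}1_{[ia,ia+\eps]}$. This function has integral $1$ over every interval of length $a$, and $\ell\le s_x(R)\le a$.

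For $\mu,\mu'\ge0$, the addition formula gives $\sinh\frac{\mu+\mu'}2\le e^{\mu'/2}(\sinh\frac\mu2+\frac{\mu'}2)$, and therefore
\[
\cosh(\mu+\mu')-1\le e^{\mu'}\big(2(\cosh\mu-1)+\mu'^2\big).
\]
For $j=0,1,2,\dots$ let
\[
\omega_j=\lambda\rho_x+j\psi,\qquad\tau_j=\frac{t\,e^{-j}}{(1+j)^2},\qquad h_j=\frac{C_0}{\tau_j},\qquad C_0=2+\frac{4k^2}{(1-\theta)^2}.
\]
Taking $\mu=\lambda\ell$ and $\mu'=j|\nabla\psi|$, we see that $\omega_j$ is $h_j$-admissible on $B$. Note also that $h_j\ge\eps^{-2}\ge R^{-2}$.

Let $v_\tau=p_\tau^B(x,\cdot)$. For $0<\tau\le\tau_j$, the norm $\|e^{\omega_j}v_\tau\|_2$ is at most $C(K/\tau)^{n/4}$ by Proposition~\ref{prop:dirichlet}, and at most $e^{C_0}m(x)^{-1/2}$ by \eqref{eq:energy}. We take the geometric mean with weights $\nu/n$ and $1-\nu/n$, and bound $1/m(x)$ by (L) from Theorem~\ref{thm:doubling}. This yields
\begin{equation}\label{eq:vj}
\|e^{\omega_j}v_\tau\|_2\le CA\,(R^2/\tau)^{\nu/4},\qquad0<\tau\le\tau_j .
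\end{equation}

\emph{Step 2: Duhamel's formula.} Let $\Omega\supset B$ be finite and $\varphi\in\cC(\Omega)$ with $\|\varphi\|_2=1$. Set
\[
\eta=1\wedge\frac{(R-\rho_x)_+}{\eps},\qquad g_\tau=P^\Omega_{t-\tau}(e^{\lambda\rho_x}\varphi),\qquad F(\tau)=\langle\eta v_\tau,g_\tau\rangle .
\]
Then $F(0)=\langle e^{\lambda\rho_x}p_t^\Omega(x,\cdot),\varphi\rangle$, and $|F(t)|\le CA(R^2/t)^{\nu/4}$ by \eqref{eq:vj} with $j=0$. Both $v$ and $g$ solve their heat equations on $\supp\eta\subset B$. Hence
\[
F'=\sum_eb\,\big[\nabla(\eta v)\nabla g-\nabla v\,\nabla(\eta g)\big]=\sum_eb\,\nabla\eta\,(v_zg_w-v_wg_z).
\]

\emph{Step 3: the estimate on $I_j=[\tau_{j+1},\tau_j]$.} Put $\tilde v=e^{\omega_j}v$ and $\tilde g=e^{-\lambda\rho_x}g$. Consider an edge with $\nabla\eta\ne0$, labelled so that $\rho_x(w)>\rho_x(z)$. Then $z\in B$ and $\rho_x(w)>R-\eps$, so $\psi(w)=k$. With $\delta=\nabla\omega_j$ and $\delta'=\lambda\nabla\rho_x\in[0,\delta]$ we get
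\[
v_zg_w-v_wg_z=e^{-jk}\big(e^{\delta}\tilde v_z\tilde g_w-e^{-\delta'}\tilde v_w\tilde g_z\big).
\]
The modulus of the last bracket is at most
\[
|\tilde v_z|\,|\nabla\tilde g|+|\tilde g_z|\,|\nabla\tilde v|+(e^\delta-1)\big(|\tilde v_z\tilde g_w|+|\tilde v_w\tilde g_z|\big).
\]
We have $|\nabla\eta|\le1\wedge(\ell/\eps)\le1\wedge h_j^{1/2}\ell$. By \eqref{eq:elem},
\[
|\nabla\eta|(e^\delta-1)\le2\gamma+|\nabla\eta|\,\delta\le3\gamma+\tfrac12|\nabla\eta|^2\le4h_j\ell^2 .
\]
The Cauchy--Schwarz inequality and \eqref{eq:intr} now give
\[
|F'|\le e^{-jk}\Big[h_j^{1/2}\|\tilde v\|_2\,\cE(\tilde g)^{1/2}+h_j^{1/2}\|\tilde g\|_2\,\cE(\tilde v)^{1/2}+4h_j\|\tilde v\|_2\|\tilde g\|_2\Big].
\]
Since $tH(\lambda)\le1$ and $h_j|I_j|\le C_0$, estimate \eqref{eq:energy} shows that
\[
\sup_{I_j}\|\tilde g\|_2^2+\int_{I_j}\cE(\tilde g)\le C,\qquad\sup_{I_j}\|\tilde v\|_2^2+\int_{I_j}\cE(\tilde v)\le C\|\tilde v_{\tau_{j+1}}\|_2^2 .
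\]
Using Cauchy--Schwarz in time and then \eqref{eq:vj}, we arrive at
\[
\int_{I_j}|F'|\le Ce^{-jk}\|\tilde v_{\tau_{j+1}}\|_2\le CA\Big(\frac{R^2}t\Big)^{\nu/4}(2+j)^{\nu/2}e^{-j(k-\nu/4)} .
\]
This is summable because $k>\nu/4$. Thus $|F(0)|\le CA(R^2/t)^{\nu/4}$. Take the supremum over $\varphi$ and let $\Omega\uparrow X$.
\end{proof}

\section{Weighted \texorpdfstring{$\ell^2$}{l2}-bounds imply Gaussian bounds}\label{sec:gauss}

For $\lambda\ge0$ put $\kappa=\lambda\wedge S^{-1}$. The derivative $(\ln H)'(\mu)=S\coth(\mu S/2)$ lies between $S\vee\frac2\mu$ and $S+\frac2\mu$. For $\lambda>0$ it is therefore at least $1/\kappa$ on $(0,\lambda]$ and at most $3/\kappa$ on $[\lambda,\infty)$. Hence
\begin{equation}\label{eq:H}
H(\lambda-u\kappa)\le e^{-u}H(\lambda)\quad(0\le u\le1),\qquad H(\lambda+\kappa)\le e^3H(\lambda).
\end{equation}
The next lemma holds on every graph of our set-up. Without the factor $(1+TH)^{-1/2}$ it is the usual Davies estimate.

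\begin{lemma}[Davies estimate with a gain]\label{lem:gain}
Let $\Omega$ be finite, $x,y\in X$, $d=\rho(x,y)$, $\lambda\ge0$ and $H=H(\lambda)$. There is an absolute constant $C$ such that, for $T>0$ and $f,g\in\cC(\Omega)$,
\[
|\langle P_T^\Omega f,g\rangle|\le\frac{C\,e^{(H-\Lambda)T-\lambda d}}{\sqrt{1+TH}}\,\|e^{(\lambda+\kappa)\rho_x}f\|_2\,\|e^{(\lambda+\kappa)\rho_y}g\|_2 .
\]
\end{lemma}

\begin{proof}
The case $\lambda=0$ is the spectral theorem, so let $\lambda>0$. We flatten the weight $\lambda\rho_x$ slightly near $x$ and $y$. Define
\[
\chi_0(r)=\tfrac12\big(e^{-\kappa r}+e^{-\kappa|r-d|}\big),\qquad\chi=\chi_0\circ\rho_x,\qquad\omega=\int_0^{\rho_x}\big(\lambda-\kappa\chi_0(r)\big)\drm r .
\]
Then $\lambda\rho_x-\frac32\le\omega\le\lambda\rho_x$ and $\frac12e^{-\kappa(\rho_x\wedge\rho_y)}\le\chi\le1$. Since $\rho_x\ge d-\rho_y$, it follows that
\begin{equation}\label{eq:chi}
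\chi^{-1/2}e^{\omega}\le Ce^{(\lambda+\kappa)\rho_x},\qquad\chi^{-1/2}e^{-\omega}\le Ce^{-\lambda d}e^{(\lambda+\kappa)\rho_y}.
\end{equation}
The function $\ln\chi_0$ is $\kappa$-Lipschitz and $\kappa S\le1$. So for either endpoint $z$ of an edge we have $|\nabla\omega|\le(\lambda-\kappa\chi(z)/e)\ell$. By \eqref{eq:H},
\begin{equation}\label{eq:flat}
\gamma\le He^{-\chi(z)/e}\ell^2\le H\big(1-\tfrac14\chi(z)\big)\ell^2 .
\end{equation}

Consider $L=e^\omega\Delta_\Omega e^{-\omega}+H-\Lambda$ on complex-valued $u\in\cC(\Omega)$. On each edge write $u_w\overline{u_z}=Qe^{i\vartheta}$ with $Q\ge0$. Then
\[
\langle e^\omega\Delta_\Omega e^{-\omega}u,u\rangle=\cE(|u|)-2\sum_eb\,Q\gamma+D+2i\sum_eb\,Q\sinh\delta\sin\vartheta,
\]
where $D=2\sum_eb\,Q\cosh\delta\,(1-\cos\vartheta)\ge0$. We have $\cE(|u|)\ge\Lambda\|u\|_2^2$. By \eqref{eq:flat} and the intrinsic property,
\[
2\sum_eb\,Q\gamma\le\sum_eb\,\gamma\,(|u_z|^2+|u_w|^2)\le H\|u\|_2^2-\tfrac H4\|\chi^{1/2}u\|_2^2 .
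\]
For the imaginary part we use $\sinh^2\delta\le2\gamma\cosh\delta$, $\sin^2\vartheta\le2(1-\cos\vartheta)$ and Cauchy--Schwarz. Altogether,
\begin{equation}\label{eq:range}
\RE\langle Lu,u\rangle\ge D+\tfrac H4\|\chi^{1/2}u\|_2^2,\qquad|\IM\langle Lu,u\rangle|\le2\sqrt{HD}\,\|u\|_2 .
\end{equation}
In particular $\|e^{-TL}\|\le1$.

The matrix $L$ is similar to $\Delta_\Omega+H-\Lambda\ge H$. Its eigenvalues therefore lie inside the parabola $\xi(r)=H(r^2+2ir)$, $r\in\RR$. Since $\RE[(1+ir)\xi(r)]=-Hr^2$, estimate \eqref{eq:range} gives
\[
\RE\big[(1+ir)\langle(L-\xi(r))u,u\rangle\big]\ge\tfrac H4\|\chi^{1/2}u\|_2^2+\big(\sqrt D-|r|\sqrt H\|u\|_2\big)^2\ge\tfrac H4\|\chi^{1/2}u\|_2^2 .
\]
Inserting $u=(L-\xi(r))^{-1}\chi^{1/2}\varphi$ for $\varphi\in\cC(\Omega)$, we obtain
\[
\|\chi^{1/2}(L-\xi(r))^{-1}\chi^{1/2}\|\le4H^{-1}\sqrt{1+r^2}.
\]
As $|\xi'(r)|=2H\sqrt{1+r^2}$, Cauchy's formula along the parabola yields
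\[
\|\chi^{1/2}e^{-TL}\chi^{1/2}\|\le\frac4\pi\int_\RR(1+r^2)e^{-THr^2}\drm r\le\frac C{\sqrt{TH}}\qquad\text{if }TH\ge1 .
\]
For $TH\le1$ the norm is at most $1$. It remains to write
\[
\langle P_T^\Omega f,g\rangle=e^{(H-\Lambda)T}\big\langle\chi^{1/2}e^{-TL}\chi^{1/2}(\chi^{-1/2}e^\omega f),\,\chi^{-1/2}e^{-\omega}g\big\rangle
\]
and to apply \eqref{eq:chi}.
\end{proof}

\begin{theorem}[Gaussian bound for arbitrary radii]\label{thm:general}
Let $x,y\in X$ and $\theta\in(0,1)$. For $z\in\{x,y\}$, assume $FK_\phi(n_z,R_z)$ in $z$, and let $\nu_z\in(0,n_z]$ satisfy $\lfloor\nu_z/4\rfloor s_z(R_z)\le\theta R_z$. Then, for all $t>0$,
\[
p_t(x,y)\le\frac{C\,e^{-\Lambda t-\zeta}}{\sqrt{1+\sigma}}\prod_{z=x,y}\frac{(1+R_z^2\Deg_z)^{(n_z-\nu_z)/4}\big(1+(1+\sigma)R_z^2/t\big)^{\nu_z/4}}{\sqrt{V_z(R_z)}},
\]
where $C$ depends only on $n_x,n_y,\nu_x,\nu_y,\phi,\theta$.
\end{theorem}

\begin{proof}
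Let $d=\rho(x,y)$ and $\lambda=S^{-1}\arsinh(dS/t)$. Then $tH(\lambda)=\sigma$ and $\lambda d-\sigma=\zeta$. Put
\[
t_z=R_z^2\wedge\frac{t}{e^3(1+\sigma)},\qquad T=t-t_x-t_y\ge t/2 .
\]
For finite $\Omega\ni x,y$ we have $p_t^\Omega(x,y)=\langle P_T^\Omega p^\Omega_{t_x}(x,\cdot),p^\Omega_{t_y}(y,\cdot)\rangle$. Apply Lemma~\ref{lem:gain}, use $p^\Omega\le p$, and let $\Omega\uparrow X$ to get
\[
p_t(x,y)\le\frac{C\,e^{-\Lambda t-\zeta}}{\sqrt{1+\sigma}}\prod_{z=x,y}e^{\Lambda t_z}\|e^{(\lambda+\kappa)\rho_z}p_{t_z}(z,\cdot)\|_2 .
\]
By Theorem~\ref{thm:doubling}, $\Lambda t_z\le\Lambda R_z^2\le C$. By \eqref{eq:H}, $t_zH(\lambda+\kappa)\le1$, so Theorem~\ref{thm:weighted} bounds the two norms. Finally, $R_z^2/t_z\le e^3\big(1+(1+\sigma)R_z^2/t\big)$.
\end{proof}

\begin{remark}[Radii below the threshold]
Every $\nu\le n$ with $\nu<4\lceil R/S\rceil$ is allowed, for a suitable $\theta$. If $R\le\lfloor n/4\rfloor S$, we thus get $V_x(R)p_{R^2}(x,x)\le C(1+R^2\Deg_x)^\alpha$ for every $\alpha>n/2-2\lceil R/S\rceil$. By Theorem~\ref{thm:sharp}(a), this critical exponent is exact.
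\end{remark}

\section{On-diagonal bounds imply Faber--Krahn}\label{sec:converse}

The following is the classical trace argument, cf.\ \cite{Gri94,Car96}, with the available times made explicit.

\begin{lemma}[Eigenvalue bound]\label{lem:trace}
Let $n,R>0$, $A\ge1$ and $0\le T\le R^2$. Assume
\[
p_t(y,y)\le\frac A{V_x(R)}\Big(\frac{R^2}t\Big)^{n/2}\qquad\text{for all }y\in B_x(R)\text{ and all positive }t\in[T,R^2].
\]
For $\emptyset\ne U\subset B_x(R)$ put $\xi=\big(V_x(R)/(eA\,m(U))\big)^{2/n}$. Then
\[
1+R^2\lambda_1(U)\ge\begin{cases}\xi&\text{if }\xi T\le R^2,\\[1ex]
\dfrac{R^2}T\Big(1+\dfrac n2\ln\dfrac{\xi T}{R^2}\Big)&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
We have $e^{-t\lambda_1(U)}\le\operatorname{tr}P_t^U\le\sum_{y\in U}m(y)p_t(y,y)$. For the admissible $t$ this gives
\[
t\lambda_1(U)\ge1+\frac n2\ln\frac{\xi t}{R^2}.
\]
The claim is trivial if $\xi\le1$. Otherwise take $t=T\vee(R^2/\xi)$.
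\end{proof}

\section{Proof of the main theorems}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Part (i) is contained in Theorem~\ref{thm:doubling}, and (ii) is Theorem~\ref{thm:general} with $\nu_z=n_z$. For (iii), note that $V_y(2R)\ge V_x(R)$ for $y\in B_x(R)$. So Lemma~\ref{lem:trace} applies with $T=0$ and $A=2^nC$, and gives (FK) with $\phi=(eA)^{2/n}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:global}]
Write $r_t=\sqrt t\vee R_1$.

(i)$\Rightarrow$(ii). Doubling is Theorem~\ref{thm:local}(i). For (G), apply Theorem~\ref{thm:local}(ii) with $\theta=\frac12$ and $R_x=R_y=R=r_t\vee(nS/2)$. We have $V_z(R)\ge V_z(r_t)$ and
\[
1+(1+\sigma)\frac{R^2}t\le2\Big(1\vee\frac{nS}{2R_1}\Big)^2\frac{r_t^2}t\,(1+\sigma).
\]

(ii)$\Rightarrow$(iii). If $R\ge R_1$ and $t\le R^2$, then $R_1\le r_t\le R$, and
\[
p_t(x,x)\le\frac{C(r_t^2/t)^{n/2}}{V_x(r_t)}\le\frac{C^2(R^2/t)^{n/2}}{V_x(R)}.
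\]

(iii)$\Rightarrow$(i) is Theorem~\ref{thm:local}(iii), and (i)$\Leftrightarrow$(iv) is Lemma~\ref{lem:fi}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
For $y\in B_x(R)$ and $R_1\le r\le R$ we have $V_x(R)\le V_y(2R)\le C(2R/r)^nV_y(r)$. Hence Lemma~\ref{lem:trace} applies with $T=R_1^2$ and $A=2^nC^2$. Taking $r=R$ and using (L) gives $V_x(R)/m(y)\le A(aE)^{n/2}$. So $\xi\le aE$ for every $U$.

Let $\beta=n/n'\in(0,1]$. We claim that
\[
1+R^2\lambda_1(U)\ge\xi^\beta\vee(\xi/E).
\]
For $\xi\le a$ this follows from $1+R^2\lambda_1(U)\ge1\vee\xi$. Otherwise $\xi=ae^u$ with $0<u\le\ln E$, and the lemma gives $1+R^2\lambda_1(U)\ge a(1+u)\ge\xi/E$. The affine function $a(1+u)$ dominates the convex function $(ae^u)^\beta$ at $u=0$, and the two agree at $u=\ln E$ by the definition of $n'$. Thus $a(1+u)\ge\xi^\beta$, which proves the claim.

Consequently $FK_{\phi_0}(n',R)$ and $FK_{E\phi_0}(n,R)$ hold in $x$ with $\phi_0=(eA)^{2/n}$. Lemma~\ref{lem:fi} finishes the proof, because $2n'/(n'-2)\le2n/(n-2)$.
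\end{proof}

\section{Optimality}\label{sec:examples}

We use that $m(y)p_t(x,y)$ is the transition probability of the Markov chain which jumps from $z$ to $w$ at rate $b(z,w)/m(z)$. Let $n>2$ and $q=2n/(n-2)$.

The first two examples are obtained by attaching finitely many light vertices to $\ZZ$, where $m=1$ and $b(i,i+1)=\frac14$. A \emph{rung} from a vertex $a$ is an edge of weight $m(a)^{2/q}$ to another vertex $\pi(a)$. The chain leaves $a$ along its rung at rate $m(a)^{-2/n}$. Rungs get a small positive length, all other edges get length $1$, and $\rho$ is the resulting path metric.

Let $u$ be finitely supported and $W_r(u)=\cE(u)+r^{-2}\|u\|_2^2$. Then $\sup_\ZZ u^2\le4\cE(u)^{1/2}\|u\|_2\le2rW_r(u)$ and $\|u\|_2^2\le r^2W_r(u)$. By H\"older's inequality,
\begin{equation}\label{eq:line}
\|u1_\ZZ\|_q^2\le2r^{2-2/n}W_r(u),\qquad r>0.
\end{equation}
Suppose that each vertex of a set $A$ has a rung into $\ZZ$ and that $m(A\cap\pi^{-1}(i))\le1$ for all $i$. Since $q\ge2$,
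\begin{equation}\label{eq:rung}
\|u1_A\|_q\le\|u1_\ZZ\|_q+\Big(\sum_{a\in A}m(a)|u(a)-u(\pi(a))|^q\Big)^{1/q}\le\|u1_\ZZ\|_q+\cE(u)^{1/2}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(a)]
Let $k=\lceil R\rceil\le n/4$. Fix an integer $J\ge1$ and $M\ge2$, and put $\eps_i=M^{-i}$ and $\beta_i=\eps_i^{-2/n}$. Starting from $c_0=0\in\ZZ$, add vertices $c_1,\dots,c_{J+1}$ with $m(c_i)=\eps_i$ and a rung from $c_i$ to $c_{i-1}$. For $1\le i\le J$, add a path $c_i,a_{i,1},\dots,a_{i,k}$ with vertex measures $\eps_i$ and edge weights $\eps_i/4$. For $1\le l<k$, add a rung from $a_{i,l}$ to $l\in\ZZ$. The end points $a_{i,k}$ have no rung. Let $x=c_{J+1}$.

The edges of length $1$ contribute at most $m(z)/2$ to the intrinsic sum at any vertex $z$. So if the rungs are short enough, $\rho$ is intrinsic and $0\in B_x(R)$. Every path from $x$ to $a_{i,k}$ contains a rung and at least $k$ edges of length $1$. Hence $a_{i,k}\notin B_x(R)$. Also $1\le V_x(R)\le2(2k+1)$.

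For the vertices $c_i$ we have
\[
\eps_i^{1/q}|u(c_i)-u(0)|\le\sum_{l=1}^i2^{-(i-l)/q}\,\eps_l^{1/q}|u(c_l)-u(c_{l-1})| .
\]
By Young's convolution inequality, the left-hand side, as a sequence in $i$, has $\ell^2$-norm, and hence $\ell^q$-norm, at most $C(n)\cE(u)^{1/2}$. Together with \eqref{eq:line} and \eqref{eq:rung}, this gives $\|u\|_q^2\le C(n,R)W_R(u)$ whenever $u$ vanishes at all $a_{i,k}$. Thus $S_\phi(n,R)$ holds in $x$ with $\phi$ independent of $J$ and $M$.

The degrees are
\[
\Deg_x=\beta_{J+1},\quad\Deg_{c_i}=\beta_i(1+M^{-2/q})+\tfrac14,\quad\Deg_{a_{i,l}}=\beta_i+\tfrac12,\quad\Deg_{a_{i,k}}=\tfrac14,
\]
for $1\le i\le J$ and $l<k$. Let $t=R^2/2$ and $M\to\infty$ with $J$ fixed. The chain started in $x$ follows the path $x,c_J,\dots,c_i,a_{i,1},\dots,a_{i,k}$ with probability $(1+o(1))(4\beta_i)^{-k}$. Given this event, its arrival time has mean at most $(J+k)/\beta_1\to0$. After arriving, it stays for time $t$ with probability $e^{-t/4}$. So for large $M$ we have $\eps_ip_t(x,a_{i,k})\ge c\beta_i^{-k}$ for all $i\le J$, with $c=c(R)>0$. Therefore
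\[
p_{R^2}(x,x)\ge\sum_{i=1}^J\eps_i\,p_t(x,a_{i,k})^2\ge c^2\sum_{i=1}^J\beta_i^{\,n/2-2k}.
\]
The right-hand side is at least $c^2J$, and at least $c^2\Deg_x^{(n/2-2k)J/(J+1)}$. Since $J$ is arbitrary, both claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
Add a path $a_0,\dots,a_N$ with
\[
m(a_j)=\eps_j=\min\Big\{1,\frac{(j+1)^2}N,\frac{(N-j+1)^2}N\Big\}^{n/2},\qquad b_j=b(a_j,a_{j+1})=\Big(1-\frac1N\Big)\frac{\eps_j\eps_{j+1}}{\eps_j+\eps_{j+1}},
\]
and a rung of length $1/N$ from each $a_j$ to $j\in\ZZ$. The sequence $(\eps_j)$ is log-concave, which gives $b_{j-1}+b_j\le(1-\frac1N)\eps_j$, with $b_{-1}=b_N=0$. The rung contributes $\eps_j^{1-2/n}N^{-2}\le\eps_j/N$ to the intrinsic sum at each of its ends. So $\rho$ is intrinsic.

For $r\ge1$ we have $1\le V_z(r)\le6r$ at every vertex. By \eqref{eq:line} and \eqref{eq:rung}, $S_\phi(n,r)$ holds everywhere with $\phi=\phi(n)$. Let $x=a_0$ and $y=a_N$, so that $\rho(x,y)=N$.

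We keep only the trajectories which visit exactly $a_0,\dots,a_N$, in this order, during $[0,t]$. Their holding times range over a simplex of volume $t^N/N!$, on which each has mean $t/(N+1)$. Moreover, $\sum_j\Deg_{a_j}\le\sum_j(1+\eps_j^{-2/n})\le6(N+1)$. By Jensen's inequality,
\[
p_t(x,y)\ge\frac{e^{-6t}}{\sqrt{\eps_0\eps_N}}\,\frac{t^N}{N!}\prod_{j=0}^{N-1}\frac{b_j}{\sqrt{\eps_j\eps_{j+1}}}.
\]
The $j$-th factor equals $(1-\frac1N)/(2\cosh\frac{u_j}2)$, where $u_j=\ln(\eps_{j+1}/\eps_j)$. Since $|u_j|\le n(\frac1{j+1}+\frac1{N-j})$ and $\cosh u\le e^{u^2/2}$, the product is at least $c(n)2^{-N}$.

Finally, $\eps_0=\eps_N=N^{-n/2}$, $N!\le e\sqrt N(N/e)^N$ and $\zeta(N,t)\ge N\ln(2N/t)-N$. Hence $p_t(x,y)\ge c(n,t)N^{(n-1)/2}e^{-\zeta}$. The claim follows from $\sigma\le N$ and $V_x(\sqrt t),V_y(\sqrt t)\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(c)]
Let $Y=\ZZ^n$ with $m=1$, nearest-neighbour weights $1/(4n)$ and combinatorial distance $d$. For $0<\eps<1/e$ put $\beta=\ln(1/\eps)$. Let $Z=\{0,1,2\}$ with
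\[
m(0)=1,\qquad m(1)=m(2)=\eps,\qquad b(0,1)=b(0,2)=\eps\beta,\qquad b(1,2)=\eps^{1-2/n}.
\]
Equip $X=Y\times Z$ with the product measure and the Laplacian $\Delta_Y\otimes1+1\otimes\Delta_Z$. Give length $1$ to the edges in the $Y$-direction, and give the other edges a length in $(0,1]$ so small that the path metric $\rho$ is intrinsic. Then $d\le\rho\le d+1$.

Below, constants depend only on $n$. We have $V_x(r)\asymp r^n$ for $r\ge1$, which gives (V). Condition (L) holds because $\Deg\ge\frac12$ everywhere and $\Deg\ge\eps^{-2/n}$ at the vertices of measure $\eps$. Also $E\asymp\eps^{-2/n}$ and $\beta\asymp\ln E$.

The non-zero eigenvalues of $\Delta_Z$ are $\beta(1+2\eps)$ and $\beta+2\eps^{-2/n}$. So $p_t^Z\le1+e^{-\beta t}/\eps\le2$ for $t\ge1$. The metric $d$ stays intrinsic when the weights of $Y$ are doubled. The classical Sobolev inequality on $\ZZ^n$ and Theorem~\ref{thm:global} with $R_1=\frac12$ therefore give
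\[
p_t^Y\le Ct^{-n/2}\big(1+\sigma(d,t/2)\big)^{(n-1)/2}e^{-\zeta(d,t/2)},\qquad t\ge1 .
\]
Put $\sigma_0=\sigma(d,t)$. The identities $\partial_t\zeta=-\sigma/t$ and $\partial_r\zeta=\arsinh(r/t)$, together with $d\le t+\sigma_0$, show that for $t\ge1$
\[
\sigma(d,t/2)\le2\sigma_0,\qquad\zeta(d,t/2)\ge\zeta(d,t)+\frac{\sigma_0}2,\qquad\zeta(d+1,t)\le\zeta(d,t)+\ln(5+2\sigma_0).
\]
Hence $p_t=p_t^Yp_t^Z\le Ct^{-n/2}e^{-\zeta(\rho,t)}$ for $t\ge1$, which implies the required Gaussian bound.

Now assume $S_\phi(N,R)$ in $x=(y,z)$ for some $R\ge1$. The set $U=\{y\}\times\{1,2\}\subset B_x(R)$ has $m(U)=2\eps$, and testing with $1_U$ gives $\lambda_1(U)\le\frac12+\beta$. So (FK), which follows from (S), yields
\[
(cR^2E)^{n/N}\le C\phi R^2(1+\ln E),\qquad\text{that is,}\qquad N\ge n\,\frac{\ln(cR^2E)}{\ln\big(C\phi R^2(1+\ln E)\big)}.
\]
The right-hand side is $(1-o(1))\,n'$ as $RE\to\infty$.
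\end{proof}

\end{document}
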